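\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rest}{{\restriction}}

\begin{document}
\title{HOD in Natural Models of $\AD_{\R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

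\begin{abstract}
We prove that $\HOD=L(V_\Theta^{\HOD})$ in every model of $\AD^++V=L(\pw(\R))$ in which $\Theta$ is a limit in the Solovay sequence. No smallness or capturing hypothesis is used, and $\Theta$ may have any cofinality. This removes the smallness assumption from the limit case of Trang's computation of the full HOD, strengthens its conclusion, and answers a question he raised. We also show that $V_\Theta^{\HOD}$ has a definable wellorder and determines the theory of $L(\pw(\R))$ with ordinal parameters.
\end{abstract}

Our standing assumption, called $(\dagger)$, is $\ZF+\AD^++\AD_\R+V=L(\pw(\R))$. Given the other axioms, $\AD_\R$ is equivalent to $\Theta$ being a limit in the Solovay sequence (see \cite{La}). We write $H$ for $V_\Theta\cap\HOD$, regarded as a structure whose only relation is $\in$.

We first describe what was known. Steel identified $V_\Theta^{\HOD}$ in $L(\R)$ as a mouse, and Woodin showed that the full HOD of $L(\R)$ needs further information, namely part of an iteration strategy \cite{SW}. Below ``$\AD_\R+\Theta$ is regular'', Sargsyan \cite{Sa} showed that in the limit case $H$ is the universe of a hod premouse $\mathcal H$. Under the same smallness assumption Trang \cite{Tr} computed the rest of HOD. If $\mathrm{cof}(\Theta)$ is not measurable in HOD, he obtains $\HOD=L(\mathcal H)$, where $\mathcal H$ carries its extender and strategy predicates. If it is measurable, he obtains $\HOD=L(\mathcal H^+)$ for a stack $\mathcal H^+$ of hybrid mice over $\mathcal H$ \cite[Theorems 4.2 and 4.4]{Tr}. He leaves open whether, in the first case, $\mathcal H$ can be replaced by $H$ \cite[Remark 4.3]{Tr}.

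The analysis of $H$ has since been carried to the minimal model of the Largest Suslin Axiom by Sargsyan and Trang \cite{SaTr}, and to models of $\AD_\R$ with hod pair capturing by Steel \cite{St22}. Without such hypotheses there is Woodin's theorem that $\HOD=L[P]$ for some $P\subseteq\Theta$. His $P$ codes a Vop\v enka algebra and is defined in $V$. Its bounded pieces lie in $H$, but that does not put $P$ in $L(H)$. We show that $H$ can define such a set by itself.

\begin{main}
Assume $(\dagger)$. Let $S$ be the $\Sigma_1$-theory of $V$ with parameters from $\Theta\cup\{\R\}$. Then $S$ is definable over $(H,\in)$ without parameters, by a formula that does not depend on $V$, and
\[\HOD=L[S]=L(V_\Theta^{\HOD}).\]
\end{main}

So in the limit case the smallness assumption, the predicates of $\mathcal H$, the stack $\mathcal H^+$ and the division into cases can all be dropped. The theorem includes the case that $\Theta$ is regular. We prove nothing new when $\Theta$ is $\theta_0$ or a successor in the Solovay sequence. The conclusion is false in $L(\R)$; see Section 4.

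The proof uses no fine structure. Each Wadge degree of $V$ is represented in $H$ by a name for a universally Baire set. There are many other such names, and $H$ has to recognize the right ones. A name gives an actual set of reals of HOD when it is interpreted over a countable hull of a level of $H$. We call the name \emph{unstable} if applying some fixed extender to the hull always changes the Wadge degree of this set. The degrees of $V$ turn out to be exactly the first $\Theta$ stable degrees.

Two ingredients come from earlier work. The interpretation of names over hulls is the method of Steel's proof of the derived model theorem in \cite{St07}. In Proposition \ref{upper} we show that a definable hull and its ultrapower generate the same pointclass because they have the same reals. That idea is from Woodin's proofs of the Ultrapower Axiom in HOD and of the HOD-ultrafilter hypothesis, which are presented and extended by Goldberg and Sargsyan in \cite[Section 2]{GS}. The stability test, and its use to recover $S$ from $H$, are what is new here.

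Section 1 collects the facts we quote. Section 2 takes place in HOD and defines stability. Section 3 contains the computation.

\section{Backgrounds}

\subsection{Basic facts about $\AD_\R$}

Reals are elements of $\omega^\omega$. We write $A\le_w B$ if $A$ is a continuous preimage of $B$ or of its complement, and $w(A)$ for the rank of $A$ in this order. Each real $x$ codes a Lipschitz function, and $A_x$ is the preimage of $A$ under it. By Wadge's lemma every $B<_wA$ is some $A_x$. We write $(\R;A_0,\dots,A_n)$ for second order arithmetic with predicates for the $A_i$.

Formulas of set theory may use a constant for $\R$. Put
\[\Gamma_\beta=\{A: w(A)<\beta\},\qquad W_\gamma=\bigcup_{\beta<\gamma}L_\beta(\Gamma_\beta,\R),\qquad W=W_\Theta .\]
Thus $W$ consists of the sets that lie in a transitive surjective image of $\R$. Call $\gamma<\Theta$ \emph{reflecting} if $W_\gamma\prec_{\Sigma_1}V$.

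\begin{theorem}[Kunen, Martin, Solovay, Steel, Woodin]\label{facts}
Assume $(\dagger)$.
\begin{enumerate}
\item For each $A\subseteq\R$, the sets of reals that are OD from $A$ and a real have Wadge ranks bounded below $\Theta$.
\item For each infinite $\theta<\Theta$ there is an OD countably complete normal fine measure on $\pw_{\omega_1}(\theta)$.
\item Every set of reals is the projection of a tree on $\omega\times\kappa$ for some $\kappa<\Theta$, and is OD from a member of $\gamma^\omega$ for some $\gamma<\Theta$.
\item $\Theta$ is a limit of Woodin cardinals of $\HOD$.
\item The reflecting ordinals are cofinal in $\Theta$. Hence $W\prec_{\Sigma_1}V$.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite{So}. Since every set is OD from a set of reals, (1) has the following consequence.
\begin{equation}\label{bound}
\parbox{0.85\textwidth}{If $Y$ is a surjective image of $\R$ and $\gamma<\Theta$, then the family of subsets of $Y$ that are OD from a member of $\gamma^\omega$ is a surjective image of $\R$.}
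\end{equation}
For (3) see \cite[Section 2]{IT}: each set of reals is definable from a homogeneity system on some $\kappa<\Theta$, the measures on $\kappa^{<\omega}$ are OD, and by \eqref{bound} there are fewer than $\Theta$ of them. For (4) see \cite{KW}. Item (5) is Woodin's $\Sigma_1$-reflection theorem, by which every $\boldsymbol\delta^2_1(A)$ is reflecting; see \cite{StTr} and \cite[Theorem 1.4]{Tr}.

A set $b$ is OD from $s$ iff it is a subset of some $L_\beta(\Gamma_\delta,\R)$, with $\delta\le\Theta$, that is definable there from $s$ and ordinals. The $\Gamma_\delta$ are just the $\le_w$-initial segments of $\pw(\R)$. Therefore
\begin{equation}\label{od}
\text{``$b$ is OD from $s$'' is a $\Sigma_1$ relation.}
\end{equation}
A \emph{description} is a tuple $t=(\beta,\delta,\varphi,\vec\xi)$ whose ordinals are below $\Theta$. We write $[t]$ for the subset of $L_\beta(\Gamma_\delta,\R)$ defined by $\varphi$ and $\vec\xi$. By (5), every OD member of $W$ has a description. If it lies in $W_\gamma$ with $\gamma$ reflecting, it has one with ordinals below $\gamma$.

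\subsection{Vop\v enka forcing and an ultrapower}

The next theorem is \cite[Theorem 1.6]{Tr} with the complexity of the predicate made explicit. We include the proof for that reason.

\begin{theorem}[Woodin]\label{vop}
$\HOD=L[S]$. Moreover, for each formula $\varphi$ the class of tuples of ordinals satisfying $\varphi$ in $V$ is uniformly definable in $L[S]$ from $S$.
\end{theorem}

\begin{proof}
Let $\mathbb B$ consist of the pairs $(\vec\alpha,t)$, where $\vec\alpha\in\Theta^{<\omega}$ and $[t]$ is a nonempty subset of $\prod_i\pw(\alpha_i)$. Put $(\vec\alpha',t')\le(\vec\alpha,t)$ if $\vec\alpha'$ extends $\vec\alpha$ and every member of $[t']$ extends a member of $[t]$. By the Coding Lemma $\prod_i\pw(\alpha_i)\in W$, so each of its nonempty OD subsets occurs. The preorder $\mathbb B$ is $\Sigma_1$, and so is the relation ``$\xi\in a_i$ for all $\vec a\in[t]$''. Hence both belong to $L[S]$.

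Force over $V$, with finite initial segments, an enumeration $\langle(\alpha_n,a_n):n<\omega\rangle$ of the pairs $(\alpha,a)$ with $a\subseteq\alpha<\Theta$. Let $G$ be the filter of all conditions $(\vec\alpha\rest n,t)$ with $\vec a\rest n\in[t]$. Every condition belongs to some such $G$. Also $G$ is generic over HOD. To see this, fix a dense $D\in\HOD$ and $\vec\beta\in\Theta^{<\omega}$. Consider the members of $\prod_i\pw(\beta_i)$ that have no extension in $[t']$ for any $(\vec\beta',t')\in D$ with $\vec\beta'\supseteq\vec\beta$. They form an OD set. It is empty, since otherwise it would give a condition with no extension in $D$. So the generic enumeration meets $D$.

There is thus a name $\dot Z\in L[S]$ which every such $G$ interprets as $\{a_n:n<\omega\}$, the set $Z$ of bounded subsets of $\Theta$. Every set of reals is Suslin, so $L(Z)=V$. Hence $V\vDash\varphi[\vec\xi]$ iff $\mathbb B$ forces over $L[S]$ that $L(\dot Z)\vDash\varphi[\vec\xi]$. In particular every OD set of ordinals is in $L[S]$.
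\end{proof}

We identify finite tuples from $\gamma^\omega$ with members of $\gamma^\omega$, and always take $\omega\le\gamma<\Theta$. Let $Y\subseteq\gamma^\omega$ be nonempty and OD. A \emph{Vop\v enka poset for $Y$} is a poset $\Q\in H$ with an OD isomorphism onto the nonempty OD subsets of $Y$. One exists by \eqref{bound}. By Vop\v enka's theorem each $s\in Y$ gives a HOD-generic filter $G_s\subseteq\Q$, and $\HOD[G_s]=\HOD_s$ (see \cite[Section 2]{IT}). So $\Q$ forces a statement iff it holds in $\HOD[G_s]$ for all $s\in Y$. We regard a Vop\v enka poset for $Y$ as a complete subposet of one for $Y\times Y'$; then $G_{(s,t)}$ restricts to $G_s$.

We write $H|\lambda$ for $V_\lambda\cap\HOD$. The next lemma abstracts Woodin's way of producing absolutely complemented trees from supercompactness measures (compare \cite{StTr}).

\begin{lemma}\label{ult}
Let $\gamma,\theta<\Theta$ be infinite and let $s\in\gamma^\omega$. There is an elementary embedding $j$ of $\HOD_s$ into an inner model of $\HOD_s$ with the following properties.
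\begin{enumerate}
\item $j\rest\HOD$ is an elementary embedding of $\HOD$ into an inner model of $\HOD$, it is definable in $V$ from ordinals, and $j[\Theta]\subseteq\Theta$.
\item Suppose $a\in\HOD_s$ is a set of ordinals and $L[a,x]\vDash\varphi[a,x]$ for every real $x$ of $V$. Then $L[j(a),x]\vDash\varphi[j(a),x]$ for every real $x$ in an extension of $\HOD_s$ by a poset of size at most $\theta$ in $\HOD_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the measure on $\pw_{\omega_1}(\theta)$ from Theorem \ref{facts}. We use only functions that are OD from some member of $\gamma^\omega$. With these, form the $\mu$-ultrapowers of HOD and $\HOD_s$, and the ultraproduct $K=\prod_\sigma\HOD_{s,\sigma}/\mu$, where $\sigma$ is a single parameter. The canonical wellorders of the factors give \L o\'s's theorem. Each function is determined by a real and an ordinal, and the ordinal can be minimized. So $\mathsf{DC}_\R$ and countable completeness give wellfoundedness. Let $j$ be the ultrapower map of $\HOD_s$; it extends that of HOD. The first model is transitive and has a wellorder definable from ordinals, so it is contained in HOD. Likewise the other two are contained in $\HOD_s$. By \eqref{bound}, $j(\alpha)<\Theta$ for $\alpha<\Theta$. This proves (1).

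For (2), note that a poset in $\HOD_{s,\sigma}$ on a countable ordinal has only countably many subsets in that model. So $V$ has generics for it through every condition. Thus $\HOD_{s,\sigma}$ satisfies that every poset on an ordinal below $\omega_1^V$ forces $\forall x\,(L[a,x]\vDash\varphi[a,x])$. Hence $K$ satisfies the same of $j(\omega_1^V)$ and $j(a)$. By normality and fineness, $\sigma\mapsto\mathrm{otp}(\sigma)$ represents $\theta$, so $\theta<j(\omega_1^V)$. Each $b\subseteq\theta$ in $\HOD_s$ is represented by the image of $b\cap\sigma$ under the collapse of $\sigma$, so $b\in K$. Therefore $K$ contains every poset on $\theta$ in $\HOD_s$ and all its nice names for reals. As $K\subseteq\HOD_s$, (2) follows.
\end{proof}

\subsection{Universally Baire sets}

The facts in this subsection are theorems of $\ZFC$; see \cite{St09} for the first paragraph. A set $A\subseteq\R$ is $\alpha$-universally Baire if $A=p[T]$ for a pair of trees $T,T'$ whose projections are complementary in all extensions by posets of size less than $\alpha$. Then $p[T]$ gives the \emph{canonical extension} of $A$ to these models, and it does not depend on the pair. For a homogeneity system $\bar\mu=\langle\mu_u:u\in\omega^{<\omega}\rangle$, let $\mathrm{Wf}(\bar\mu)$ be the set of $x$ whose tower $\bar\mu_x$ is wellfounded. Such a set is homogeneously Suslin, and hence determined. If $\bar\mu$ is $\kappa$-complete, then $\mathrm{Wf}(\bar\mu)$ and $\exists^\R\mathrm{Wf}(\bar\mu)$ are $\kappa$-universally Baire, and their canonical extensions are given by the same definitions (Martin, Solovay). Conversely, if $\delta<\delta'$ are Woodin and $\kappa<\delta$, every $(\delta')^+$-universally Baire set is $\mathrm{Wf}(\bar\mu)$ for a $\kappa$-complete $\bar\mu$ (Martin, Steel, Woodin). As usual we identify a measure with its extension to a small forcing extension.

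\begin{theorem}[Steel, \cite{St07}]\label{flip}
Let $\delta$ be Woodin, let $\kappa<\delta$, and let $Y$ be a set of fewer than $\delta$ many $\delta^+$-complete measures on some $Z^{<\omega}$. There is a Lipschitz map $F$ from towers of measures in $Y$ to towers of $\kappa$-complete measures such that, in $V$ and in every extension by a poset of size less than $\kappa$, a tower is wellfounded iff its image is illfounded.
\end{theorem}

The following combines Neeman's genericity iteration with the realizable branch theorem of Martin and Steel; see \cite[Sections 2 and 7]{Ne} and \cite{St07}.

\begin{theorem}[Martin--Steel, Neeman]\label{gen}
Let $\lambda$ be inaccessible and $k:M\to V_\lambda$ be elementary, with $M$ countable and transitive. Let $\delta$ be Woodin in $M$, let $g$ be $M$-generic for a poset in $V_\delta^M$, and let $y$ be a real. There are a countable transitive $N$ and elementary maps $i:M\to N$ and $l:N\to V_\lambda$ such that $l\circ i=k$, $i$ extends to $i:M[g]\to N[g]$, and $y\in N[g][h]$ for some $N[g]$-generic $h\subseteq\Col(\omega,i(\delta))$.
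\end{theorem}

In HOD and its extensions by posets in $H$, \emph{uB} means $\alpha$-universally Baire for all $\alpha<\Theta$. Since $\Theta$ is a limit of Woodin cardinals, a set definable over $(\R;A_0,\dots,A_n)$ is uB if the $A_i$ are. A uB set is universally Baire in the sense of each inaccessible rank initial segment below $\Theta$, since the trees can be cut down.

\section{Countable hulls of HOD}

In this section we work in HOD. In particular $\R$ denotes its reals, and generics over countable models are chosen in HOD.

\subsection{Definitions and notations}

Let $\delta$ be the second Woodin cardinal, and let $\U$ be the class of $\delta^+$-universally Baire sets. It is closed under Boolean operations and continuous preimages, and its members are determined. So $\le_w$ prewellorders $\U$. For $A\in\U$ we write $w(A)$ for its rank. We write $W^*_\beta$ for the sets defined like $W_\beta$, but from the reals of HOD and the Wadge hierarchy of $\U$.

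A \emph{hull} is a countable $X\prec H|\lambda$, where $\lambda<\Theta$ is inaccessible. It is a hull \emph{for $a$} if $a\in X$ and there are at least four Woodin cardinals between the rank of $a$ and $\lambda$. Let $k:M\to H|\lambda$ invert the transitive collapse of $X$. A \emph{small extension} of $M$ is a model $M[g]$, where $g$ is generic for a poset with at least four Woodin cardinals of $M$ above its rank.

Let $\delta_0<\delta_1$ be the first two of these, and suppose $A$ is universally Baire in $M[g]$. In $M[g]$ we have $A=\mathrm{Wf}(\bar\mu)$ for a $\delta_1^+$-complete system $\bar\mu$, whose measures come from $M$. Let $k\bar\mu=\langle k(\mu_u):u\in\omega^{<\omega}\rangle$, and put
\[A^k=\mathrm{Wf}(k\bar\mu)\in\U .\]

\begin{lemma}\label{transfer}
The set $A^k$ does not depend on $\bar\mu$. Moreover:
\begin{enumerate}
\item If every set definable over $(\R^{M[g]};A_0,\dots,A_n)$ is universally Baire in $M[g]$, then $(\R^{M[g]};A_0,\dots,A_n)\prec(\R;A_0^k,\dots,A_n^k)$.
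\item If $A'$ is the canonical extension of $A$ to a larger small extension of $M$, then $(A')^k=A^k$.
\item Suppose $k':M'\to H|\lambda$ comes from another hull, $e:M\to M'$ satisfies $k'\circ e=k$, and $e$ lifts to $e:M[g]\to M'[g']$. Then $e(A)^{k'}=A^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N,i,l,h$ be as in Theorem \ref{gen} for $\delta_0$ and any real. Let $i(A)^h$ be the canonical extension of $i(A)$ to $N[g][h]$. We claim that
\begin{equation}\label{agree}
A^k\cap N[g][h]=i(A)^h .
\end{equation}
Fix a real $y\in N[g][h]$. If $y\notin i(A)^h$, the tower $i(\bar\mu)_y$ is illfounded. This is witnessed by a sequence of ordinal valued functions, each of which can be taken in $N$ because the forcing is small. Applying $l$ to each function shows that $(k\bar\mu)_y$ is illfounded.

Now let $y\in i(A)^h$. In $M$ choose a set $Y$ of fewer than $\delta_1$ many $\delta_1^+$-complete measures that contains every $\mu_u$. Let $F\in M$ be given by Theorem \ref{flip} for $\delta_1$, $Y$ and $\kappa=\delta_0^+$. Then $i(F)(i(\bar\mu)_y)$ is illfounded. As $F$ is Lipschitz, $l$ maps this tower term by term to $k(F)((k\bar\mu)_y)$, which is therefore illfounded as well. So $(k\bar\mu)_y$ is wellfounded. This proves \eqref{agree}.

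Any finitely many reals lie in one such $N[g][h]$. So \eqref{agree} shows that $A^k$ is independent of $\bar\mu$, and that $A^k\cap M[g]=A$. The operation $A\mapsto i(A)^h$ preserves the arithmetical relations and commutes with Boolean operations, recursive preimages and $\exists^\R$. By \eqref{agree} the same is true of $A\mapsto A^k$. For $\exists^\R$, use a model containing $y$ in one direction, and a model containing $y$ and a witness in the other. Now (1) follows by induction on formulas.

For (2), take $\bar\mu\in M[g]$ complete enough for both posets. It is then also a system for $A'$. For (3), $e(\bar\mu)$ is a system for $e(A)$, and $k'e(\bar\mu)=k\bar\mu$.
\end{proof}

\subsection{Codes and stability}

\begin{definition}
A \textbf{term} is a pair $c=(\Q,\dot A)\in H$ such that $\Q$ forces that $\dot A$ is a uB set of reals. It is a \textbf{code} if $\Q\times\Q$ forces that the left and right copies of $\dot A$ are Wadge equivalent.
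\end{definition}

Here and below a uB set is identified with its canonical extensions. We write $c\rest q$ for the term obtained by restricting $\Q$ below $q$. Suppose $X$ is a hull for $c$ and $g$ is $M$-generic for $k^{-1}(\Q)$. Put
\[c^{X,g}=\big(k^{-1}(\dot A)^g\big)^k .\]
Lemma \ref{transfer}(1) applies to the interpretations of any finitely many terms in a common small extension.

A sentence $\varphi(A_0,\dots,A_n)$ about $(\R;A_0,\dots,A_n)$ is \emph{invariant} if, provably, its truth depends only on the $\equiv_w$-classes of the $A_i$. For codes $c_i=(\Q_i,\dot A_i)$, we say that $\varphi(c_0,\dots,c_n)$ \emph{holds} if $\prod_i\Q_i$ forces $\varphi(\dot A_0,\dots,\dot A_n)$. In particular this defines $c<_wd$ and $c\equiv_wd$.

\begin{lemma}\label{codes}
\begin{enumerate}
\item If $c$ is a code and $X$ is a hull for $c$, then $w(c^{X,g})$ does not depend on $g$. We call it $\nu_X(c)$.
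\item Let $\varphi$ be invariant and let $X$ be a hull for the tuple of codes $(c_0,\dots,c_n)$. For any generics $g_i$, $\varphi(c_0,\dots,c_n)$ holds iff $\varphi(c_0^{X,g_0},\dots,c_n^{X,g_n})$ is true. In particular $\le_w$ is a linear preorder on codes.
\item If $c$ is a term, then $c\rest q$ is a code for a dense set of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{transfer}, mutually generic filters give equivalent sets. Given $g$ and $g'$, take $g''$ generic over both $M[g]$ and $M[g']$. This proves (1).

By (1), the truth of $\varphi(c_0^{X,g_0},\dots,c_n^{X,g_n})$ is independent of the $g_i$. When $\prod_ig_i$ is generic, Lemma \ref{transfer} shows that it agrees with the truth of $\varphi$ in $M[\prod_i g_i]$. This proves (2).

Suppose (3) fails below $r_0$. By Wadge's lemma and symmetry, below any $r\le r_0$ there are $r',r''$ such that $(r',r'')$ forces the left copy to be $<_w$ the right copy. Define $r_{n+1}=r_n'$ and $p_n=r_n''$. Then each $(p_{n+1},p_n)$ forces this inequality. Take a hull $X$ for $(c,\langle p_n:n<\omega\rangle)$. Choose generics $g_n\ni k^{-1}(p_n)$ with $g_{n+1}$ generic over $M[g_n]$. The sets $c^{X,g_n}\in\U$ are strictly $<_w$-decreasing, which is impossible.
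\end{proof}

If $\lambda'\in X$ and $X\cap H|\lambda'$ is also a hull for $c$, then the two hulls give the same $\nu$-value to $c$. Indeed the same generic and the same system can be used for both.

By an \emph{extender} we mean a possibly long extender $E=\langle E_a:a\in[\eta]^{<\omega}\rangle\in H$, with $E_a$ a measure on $[\kappa]^{|a|}$, such that $\Ult(\HOD,E)$ is wellfounded. Equivalently, $E$ is countably complete. So if $X\prec H|\lambda$ is a hull containing $E$, there is an order preserving $\tau:X\cap\eta\to\kappa$ such that $\tau[a]\in\bigcap(E_a\cap X)$ for all $a\in[X\cap\eta]^{<\omega}$. We call $\tau$ a \emph{realization of $E$ over $X$}, and put
\[X[\tau]=\{f(\tau[a]): a\in[X\cap\eta]^{<\omega},\ f\in X,\ \mathrm{dom}(f)=[\kappa]^{|a|}\}.\]
By \L o\'s's theorem, $X\subseteq X[\tau]\prec H|\lambda$, and the collapse of $X[\tau]$ is $M'=\Ult(M,k^{-1}(E))$. If $k'$ inverts this collapse and $e:M\to M'$ is the ultrapower map, then $k'\circ e=k$. In particular $X$ and $X[\tau]$ have the same reals.

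\begin{definition}\label{stable}
A code $c$ is \textbf{unstable} if there are $p\in H$, an extender $E$, and an inaccessible $\lambda<\Theta$ with four Woodin cardinals between the rank of $(c,p,E)$ and $\lambda$, such that
\[\nu_{X[\tau]}(c)\neq\nu_X(c)\]
for every countable $X\prec H|\lambda$ containing $c,p,E$ and every realization $\tau$ of $E$ over $X$. Otherwise $c$ is \textbf{stable}.
\end{definition}

The notions of code and of stability are first order over $(H,\in)$ without parameters. So is the relation ``$\varphi(c_0,\dots,c_n)$ holds''. Each involves only quantification over $H$, together with truth and forcing in its inaccessible rank initial segments.

\section{The Limit Case}

We return to $V$. Hulls, terms, codes and extenders are still those of HOD, and so are inaccessible and Woodin cardinals.

\subsection{True codes}

Say that $s\in\gamma^\omega$ \emph{captures} $A\subseteq\R$ if every set definable without parameters over $(\R;A)$ is the projection of a tree in $\HOD_s$. Every $A$ is captured by some $s$. To see this, take a tree for the join of these countably many sets, code it by a set of reals, and apply Theorem \ref{facts}(3). If $s$ captures $A$, then so does any $(s,t)$, and $(s,x)$ captures $A_x$.

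\begin{lemma}\label{capture}
Suppose $s$ captures $A$. Then $(\R^{\HOD_s};A\cap\HOD_s)\prec(\R;A)$. The set $A\cap\HOD_s$ is uB in $\HOD_s$, and its canonical extension to $\HOD_{(s,t)}$ is $A\cap\HOD_{(s,t)}$ for every bounded $t\in\Theta^\omega$.
\end{lemma}

\begin{proof}
The first statement follows from the absoluteness of wellfoundedness and the Tarski--Vaught test. Let $T,T'\in\HOD_s$ project to $A$ and its complement. Given $\theta$, take $j$ as in Lemma \ref{ult}. The trees $j(T),j(T')\in\HOD_s$ have disjoint projections in every outer model, by elementarity and absoluteness. As $p[T]\subseteq p[j(T)]$ and $p[T']\subseteq p[j(T')]$, they project in $V$ to $A$ and its complement. Apply Lemma \ref{ult}(2) to the statement $x\in p[T]\cup p[T']$. It shows that $j(T),j(T')$ are complementing for posets of size at most $\theta$. Both remaining statements follow by taking $\theta$ large.
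\end{proof}

\begin{definition}
A code $(\Q,\dot A)$ is a \textbf{true code for $\xi$} if $\Q$ is a Vop\v enka poset for some $Y$, and every $s\in Y$ captures a set $A^s$ with $w(A^s)=\xi$ and $\dot A^{G_s}=A^s\cap\HOD_s$.
\end{definition}

The set $A^s$ is unique, by the last part of Lemma \ref{capture}. Let $d=(\Q,\dot A)$ be a true code. Let $\Q^+\supseteq\Q$ be a Vop\v enka poset for $Y\times\R$, and let $\dot x$ be the natural name for the second coordinate. We write $d^+$ for the term $(\Q^+,\dot A_{\dot x})$.

\begin{lemma}\label{true}
\begin{enumerate}
\item Every $\xi<\Theta$ has a true code.
\item If $d$ is a true code for $\xi$, then $d^+\rest r$ is a true code for a dense set of $r$. Every $\alpha\le\xi$ has a true code of this form.
\item Let $c_i$ be a true code for $\xi_i$ for $i\le n$, and let $\varphi$ be invariant. Then $\varphi(c_0,\dots,c_n)$ holds iff $\varphi$ is true in $V$ of sets of Wadge ranks $\xi_0,\dots,\xi_n$.
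\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $A$ of rank $\xi$ and $s\in\gamma^\omega$ capturing it. Take a name $\dot A$, in a Vop\v enka poset for $\gamma^\omega$, with $\dot A^{G_s}=A\cap\HOD_s$. Consider the set of $t$ that capture some $B$ of rank $\xi$ with $\dot A^{G_t}=B\cap\HOD_t$. It is OD and nonempty, so it is a condition. Below it we have a term by Lemma \ref{capture}. Now apply Lemma \ref{codes}(3).

(2) The sets $\{(s,x):w((A^s)_x)=\alpha\}$, for $\alpha\le\xi$, are nonempty and OD, and they partition $Y\times\R$. The pair $(s,x)$ captures $(A^s)_x$. By Lemma \ref{capture}, $G_{(s,x)}$ interprets $\dot A_{\dot x}$ as $(A^s)_x\cap\HOD_{(s,x)}$. Apply Lemma \ref{codes}(3) below each piece.

(3) Let $c_i=(\Q_i,\dot A_i)$, with $\Q_i$ a Vop\v enka poset for $Y_i$. Fix $s_i\in Y_i$, and let $A_i$ be the corresponding set of rank $\xi_i$. Suppose $\varphi(\vec A)$ is true. Let $t\in\gamma^\omega$ capture the join of the $A_i$, and put $u=(s_0,\dots,s_n,t)$. By Lemma \ref{capture}, $\varphi$ is true in $\HOD_u$ of the canonical extensions of the sets $\dot A_i^{G_{s_i}}$. Some condition in a Vop\v enka poset for $\prod_iY_i\times\gamma^\omega$ forces this. Take a hull $X$ for all these objects, and a generic over its collapse through that condition. It induces generics $g_i$ for the collapsed $\Q_i$. By Lemma \ref{transfer}, $\varphi$ is true of the sets $c_i^{X,g_i}$. So $\varphi(\vec c)$ holds by Lemma \ref{codes}(2). For the converse, apply this to $\neg\varphi$.
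\end{proof}

In particular true codes for $\xi$ and $\xi'$ compare under $\le_w$ just as $\xi$ and $\xi'$ do.

We need to express $\Sigma_1$ statements by invariant sentences. Let $\sigma(A_0,\dots,A_n)$ be a $\Sigma_1$ formula of set theory whose truth depends only on the Wadge classes of the $A_i$. Let $\hat\sigma(C,A_0,\dots,A_n)$ say:
\begin{quote}
there are $B_i\equiv_wA_i$, and a set $\le_wC$ coding a transitive set $N\supseteq\R\cup\{\R,B_0,\dots,B_n\}$, such that $N\vDash\sigma[\vec B]$.
\end{quote}
A code for $N$ is a wellfounded extensional relation on a quotient of $\R$, together with a map naming each real. So $\hat\sigma$ is an invariant sentence about $(\R;C,\vec A)$. In both $V$ and HOD, $\hat\sigma(C,\vec A)$ implies $\sigma(\vec A)$. Since $W\prec_{\Sigma_1}V$, in $V$ we have
\begin{equation}\label{hat}
\sigma(\vec A)\iff\exists C\ \hat\sigma(C,\vec A).
\end{equation}
We also allow $\sigma$, and hence $\hat\sigma$, to have a free real variable.

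\subsection{The computation}

We show first that a code which falls between true codes is unstable, and then that true codes are stable.

\begin{proposition}\label{lower}
Suppose $d$ is a true code, $c$ is a code with $c<_wd$, and $c$ is not equivalent to a true code. Then $c$ is unstable.
\end{proposition}

\begin{proof}
Write $c=(\PP,\dot B)$, $d=(\Q,\dot A)$ and $d^+=(\Q^+,\dot A_{\dot x})$, where $\Q$ is a Vop\v enka poset for $Y\subseteq\gamma^\omega$. By Lemmas \ref{true}(2) and \ref{codes}(2),
\begin{equation}\label{differ}
\PP\times\Q^+\text{ forces }\dot B\not\equiv_w\dot A_{\dot x}.
\end{equation}

Fix $s\in Y$, and let $\D$ be the set of dense subsets of $\Q^+$ in HOD. Let $a\in\HOD_s$ be a bounded subset of $\Theta$ coding $(\Q^+,\D,\dot x,G_s)$. For each real $x$ of $V$ there is a filter on $\Q^+$ that meets every set in $\D$, includes $G_s$, and interprets $\dot x$ as $x$, namely $G_{(s,x)}$. By $\Sigma^1_1$-absoluteness, $L[a,x]$ satisfies that such a filter exists once $\sup a$ is collapsed to $\omega$. Take $j$ from Lemma \ref{ult} with $\theta\ge|\PP|^{\HOD}$. Then for every real $x$ in a $\PP$-extension of $\HOD_s$, the model $L[j(a),x]$ satisfies the corresponding statement about $j(\Q^+)$, $j(\D)$, $j(\dot x)$ and $j(G_s)$. Note that $j[G_s]\subseteq j(G_s)$.

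Choose an inaccessible $\kappa<\Theta$ above $\sup a$ and the rank of $d^+$. Let $E$ be the extender of length $j(\kappa)$ derived from $j\rest\HOD$. By Lemma \ref{ult}(1), $E\in H$ and its ultrapower is wellfounded. The map $j_E$ agrees with $j$ on $H|\kappa$. Hence for some $q\in G_s$, the condition $(q,1)\in\Q\times\PP$ forces the following over HOD.
\begin{equation}\label{lift}
\parbox{0.85\textwidth}{For every real $x$, $\Col(\omega,j_E(\kappa))$ forces that some filter on $j_E(\Q^+)$ meets every set in $j_E(\D)$, includes $j_E[\dot G_\Q]$, and interprets $j_E(\dot x)$ as $x$.}
\end{equation}

Let $p=(d,d^+,q)$, and take $\lambda$ as large as Definition \ref{stable} requires. We show that $(\lambda,p,E)$ witnesses instability. Work in HOD. Let $X\prec H|\lambda$ be countable with $c,p,E\in X$, let $\tau$ be a realization of $E$ over $X$, and put $X'=X[\tau]$. Let $e:M\to M'$ be the ultrapower map between the collapses. Bars denote images in $M$.

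Take an $M$-generic $g\times h\subseteq\bar\Q\times\bar\PP$ with $\bar q\in g$. Since $c<_wd$, some real $x\in M[g][h]$ reduces the interpretation of $\bar c$ to that of $\bar d$. By Lemma \ref{transfer},
\[c^{X,h}=(d^{X,g})_x .\]
Apply \eqref{lift} in the countable model $M[g][h]$. We get an $M'$-generic $g^+\subseteq e(\bar\Q^+)$ that includes $e[g]$ and has $x$ as its real coordinate. Let $g'=g^+\cap e(\bar\Q)$. Then $e$ lifts to a map $M[g]\to M'[g']$, so $d^{X',g'}=d^{X,g}$ by Lemma \ref{transfer}(3). Therefore
\[(d^+)^{X',g^+}=(d^{X',g'})_x=c^{X,h}.\]
Finally, let $h'\subseteq e(\bar\PP)$ be generic over $M'[g^+]$. By \eqref{differ} and Lemma \ref{transfer}, $c^{X',h'}$ is not Wadge equivalent to $(d^+)^{X',g^+}$. Thus $\nu_{X'}(c)\ne\nu_X(c)$.
\end{proof}

\begin{proposition}\label{upper}
Every true code is stable.
\end{proposition}

\begin{proof}
Let $X$ be the set of $a\in H$ such that $a$ is the unique solution in $W$ of a $\Sigma_2$ formula without parameters. It has an OD enumeration in order type $\omega$. So $X$ belongs to HOD and is countable there.

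\medskip
\noindent\textbf{Claim 1.} \textit{Every nonempty subset of $H$ that is $\Sigma_2$ over $W$ in parameters from $X$ meets $X$.}

\begin{proof}
The parameters can be replaced by their definitions. Let $\varphi$ be the resulting $\Sigma_2$ formula. Let $\gamma$ be the least reflecting ordinal with $W_\gamma\vDash\exists a\,\varphi(a)$. Each solution in the sense of $W_\gamma$ is a solution in $W$. So it is OD, and has a description below $\gamma$. Let $a$ be the one with the least such description. The statement $W_\gamma\prec_{\Sigma_1}W$ is $\Pi_1$ in $W_\gamma$. Given this, the minimality of $\gamma$ and the choice of $a$ can be checked from the set $W_\gamma$ alone. So $a\in X$.
\end{proof}

We check that Claim 1 applies to the notions we need. By \eqref{od}, the relation $y=H|\lambda$ is a conjunction of a $\Sigma_1$ and a $\Pi_1$ statement. It says that $y$ is a transitive set of OD sets of rank below $\lambda$, and that every OD subset of $y$ of rank below $\lambda$ is in $y$. The same complexity bound holds for $y=\langle\R\cap\HOD_s:s\in Y\rangle$, and for ``$y$ is an OD isomorphism of $\Q$ onto the nonempty OD subsets of $Y$''. All these objects lie in $W$, and capturing is $\Sigma_1$. Being a true code for $\xi$ is therefore $\Sigma_2$ over $W$. Here the requirement of being a term is automatic by Lemma \ref{capture}, and the rest of being a code is checked in some $H|\lambda$. Being a witness to instability is also $\Sigma_2$, as it is checked in any larger inaccessible level of $H$.

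It follows that $X$ contains the ranks of its elements, and that the reflecting ordinals and the Woodin cardinals are both unbounded in $X\cap\Theta$. Also $X\cap H|\lambda\prec H|\lambda$ for each inaccessible $\lambda\in X$, and each $\alpha\in X\cap\Theta$ has a true code in $X$.

Suppose the proposition fails. Then $X$ contains an ordinal $\xi$, a true code $c$ for $\xi$, and a witness $(\lambda,p,E)$ to the instability of $c$. In HOD fix a realization $\tau$ of $E$ over $X\cap H|\lambda$. For inaccessible $\lambda'\in X$ with $\lambda'\ge\lambda$, put
\[X^0_{\lambda'}=X\cap H|\lambda',\qquad X^1_{\lambda'}=X^0_{\lambda'}[\tau].\]
For $\lambda'<\lambda''$ we have $X^1_{\lambda''}\cap H|\lambda'=X^1_{\lambda'}$. Indeed, if a function in $X$ is changed to $0$ wherever its value is outside $H|\lambda'$, the result is in $X\cap H|\lambda'$, as its domain is small. So for $i<2$ and $\alpha\in X\cap\Theta$ we may define
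\[\pi_i(\alpha)=\nu_{X^i_{\lambda'}}(c_\alpha),\]
where $c_\alpha\in X$ is a true code for $\alpha$ and $\lambda'\in X$ is large. The value depends on neither choice, and $\pi_i$ is strictly increasing. The choice of $(\lambda,p,E)$ gives
\begin{equation}\label{contra}
\pi_0(\xi)\ne\pi_1(\xi).
\end{equation}
Let $\eta_i=\sup\pi_i[X\cap\Theta]$.

\medskip
\noindent\textbf{Claim 2.} \textit{If $\varphi$ is $\Sigma_2$ and $\vec\alpha$ is from $X\cap\Theta$, then $W\vDash\varphi[\vec\alpha]$ iff $W^*_{\eta_i}\vDash\varphi[\pi_i(\vec\alpha)]$.}

\begin{proof}
We first show that for reflecting $\gamma\in X$ above $\vec\alpha$, and any formula $\chi$,
\begin{equation}\label{level}
W_\gamma\vDash\chi[\vec\alpha]\iff W^*_{\pi_i(\gamma)}\vDash\chi[\pi_i(\vec\alpha)].
\end{equation}
Let $\sigma(A_0,\dots,A_n)$ be the $\Sigma_1$ statement $W_{w(A_0)}\vDash\chi[w(A_1),\dots,w(A_n)]$, with the ranks and the hierarchy computed from the continuous preimages of the $A_m$ and their complements. Suppose the left side holds. By \eqref{hat}, $\hat\sigma$ is true of sets of ranks $\zeta,\gamma,\vec\alpha$ for some $\zeta$. By Claim 1 we can take $\zeta\in X$. By Lemmas \ref{true}(3) and \ref{codes}(2), $\hat\sigma$ is true in HOD of sets in $\U$ of ranks $\pi_i(\zeta),\pi_i(\gamma),\pi_i(\vec\alpha)$. So the right side holds. Applying this to $\neg\chi$ gives \eqref{level}.

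By \eqref{level}, $W^*_{\pi_i(\gamma)}$ satisfies Wadge's lemma and the existence of $W_\beta$ for each $\beta$. It includes the sets in $\U$ of smaller rank, so it defines the sequence $\langle W^*_\beta:\beta<\pi_i(\gamma)\rangle$ correctly. If $\gamma<\gamma'$ are reflecting ordinals in $X$, then $W_\gamma\prec_{\Sigma_1}W_{\gamma'}$. So \eqref{level} gives $W^*_{\pi_i(\gamma)}\prec_{\Sigma_1}W^*_{\pi_i(\gamma')}$. Thus $W^*_{\eta_i}$ is the union of a $\Sigma_1$-elementary chain, and a $\Sigma_2$ statement holds there iff it holds in some member of the chain. By Claim 1, $W\vDash\varphi[\vec\alpha]$ iff $W_\gamma\vDash\varphi[\vec\alpha]$ for some reflecting $\gamma\in X$. The claim now follows from \eqref{level}.
\end{proof}

\noindent\textbf{Claim 3.} \textit{If $\gamma\in X$ is reflecting, every real definable from ordinals over $W^*_{\pi_i(\gamma)}$ is in $X$.}

\begin{proof}
Let $r$ be such a real. Let $\sigma(A,z)$ say that every real definable from ordinals over $W_{w(A)}$ occurs in the countable sequence coded by $z$. In $V$ every wellorderable set of reals is countable. So for some $\zeta\in X$, the invariant sentence $\exists z\,\hat\sigma(C,A,z)$ is true of sets of ranks $\zeta,\gamma$. Hence it holds of the codes $c_\zeta,c_\gamma$.

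Let $N$ be the collapse of $X^i_{\lambda'}$ for a large $\lambda'$. Let $g\in\HOD$ be $N$-generic for the product of the collapsed posets of these two codes. Then $N[g]$ contains a witness $z$. By Lemma \ref{transfer}, $z$ is also a witness in HOD for the corresponding sets in $\U$, which have ranks $\pi_i(\zeta)$ and $\pi_i(\gamma)$. So $z$ enumerates $r$, and $r\in N[g]$. Using two mutually generic choices of $g$, we get $r\in N$. The reals of $N$ are those of $X$.
\end{proof}

\noindent\textbf{Claim 4.} $\eta_0=\eta_1$.

\begin{proof}
Let $T$ be the set of $\Sigma_2$ sentences true in $W$, viewed as a real. Then $T\notin X$. Otherwise the complement of $T$ would be $\Sigma_2$ over $W$ without parameters, contrary to the diagonal argument. By Claim 2, $T$ is the $\Sigma_2$ theory of both $W^*_{\eta_0}$ and $W^*_{\eta_1}$. If $\eta_i<\eta_{1-i}$, take a reflecting $\gamma\in X$ with $\pi_{1-i}(\gamma)>\eta_i$. Then $T$ is definable over $W^*_{\pi_{1-i}(\gamma)}$ from $\eta_i$. By Claim 3, $T\in X$, a contradiction.
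\end{proof}

Let $\varphi$ be a $\Sigma_2$ formula whose unique solution in $W$ is $\xi$. The sentence ``$\varphi$ has two distinct solutions'' is $\Sigma_2$, so by Claim 2 it is false in $W^*_{\eta_0}=W^*_{\eta_1}$. By Claim 2 again, both $\pi_0(\xi)$ and $\pi_1(\xi)$ are solutions there. This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Say that $c$ \emph{has index $\xi$} if there is a $<_w$-increasing sequence $\langle c_\alpha:\alpha\le\xi\rangle\in H$ of stable codes such that $c_\xi=c$ and every stable code $<_wc$ is equivalent to some $c_\alpha$. This relation is definable over $(H,\in)$ without parameters.

Fix $\xi<\Theta$. By Lemma \ref{true}(1) and (2), the ordinals $\alpha\le\xi$ have true codes $d_\alpha$ of bounded rank. Choosing the least ones in the canonical wellorder of HOD gives a sequence in $H$. It is increasing by Lemma \ref{true}(3), and its terms are stable by Proposition \ref{upper}. By Proposition \ref{lower} and Lemma \ref{true}(3), every stable code $<_wd_\xi$ is equivalent to some $d_\alpha$. So $d_\xi$ has index $\xi$. Any two codes of index $\xi$ are equivalent, since $\le_w$ is linear and the stable degrees below each have order type $\xi$. Thus every code of index $\xi$ is equivalent to a true code for $\xi$.

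Let $\psi$ be a $\Sigma_1$ formula, and let $\sigma(A_0,\dots,A_n)$ be $\psi(w(A_0),\dots,w(A_n))$. By \eqref{hat} and Lemmas \ref{true}(3) and \ref{codes}(2), the following are equivalent for $\xi_0,\dots,\xi_n<\Theta$:
\begin{itemize}
\item $V\vDash\psi[\xi_0,\dots,\xi_n]$;
\item there are $\zeta<\Theta$ and codes $c,c_0,\dots,c_n$ of indices $\zeta,\xi_0,\dots,\xi_n$ such that $\hat\sigma(c,c_0,\dots,c_n)$ holds.
\end{itemize}
The second statement is first order over $(H,\in)$. Take $\psi$ to be a universal $\Sigma_1$ formula, with finite tuples of ordinals coded by single ordinals. We obtain a definition of $S$ over $H$ that does not depend on $V$. By Theorem \ref{vop},
\[\HOD=L[S]\subseteq L(H)\subseteq\HOD.\qedhere\]
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{pm}
Assume $(\dagger)$, and let $\mathcal H$ be any OD structure with universe $H$. Then $\mathcal H\in L(H)$ and $\HOD=L(\mathcal H)$.
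\end{corollary}

\begin{proof}
$L(H)\subseteq L(\mathcal H)\subseteq\HOD=L(H)$.
\end{proof}

So each analysis of $V_\Theta^{\HOD}$ under $(\dagger)$ is already an analysis of the full HOD. This applies to the hod premice of \cite{Sa} and \cite{SaTr}, and to the least branch premouse that Steel \cite{St22} obtains from hod pair capturing. It answers the question in \cite[Remark 4.3]{Tr} positively. It also shows that the stack of mice in \cite[Theorem 4.4]{Tr} is constructible from $H$.

\begin{corollary}
Assume $(\dagger)$. Then $(H,\in)$ has a wellorder definable without parameters, and $\HOD\vDash V=\HOD$.
\end{corollary}

\begin{proof}
The sets of ordinals in $H$ are exactly the bounded subsets of $\Theta$ of the form $[t]$. The relations $[t]\subseteq\alpha$ and $\xi\in[t]$ are $\Sigma_1$, so $H$ can define them. Order the sets of ordinals by their least descriptions, and order arbitrary members of $H$ by the least sets of ordinals coding them. In $\HOD=L(H)$ every set is definable from ordinals, $H=V_\Theta$, and a member of $H$. So every set is ordinal definable there.
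\end{proof}

\begin{corollary}
Two transitive models of $(\dagger)$ with the same ordinals and the same $V_\Theta^{\HOD}$ have the same $\HOD$, and satisfy the same formulas with ordinal parameters.
\end{corollary}

\begin{proof}
They have the same $S$ by the Main Theorem. Apply Theorem \ref{vop}.
\end{proof}

\section{Questions and open problems}

The hypothesis $\AD_\R$ cannot be omitted. In $L(\R)$ under $\AD$, the set $H$ is a rank initial segment of an inner model with Woodin cardinals above $\Theta$ \cite{SW}. So $H^\#$ exists and belongs to HOD, and $\HOD\ne L(H)$. We have not been able to prove this whenever $\AD_\R$ fails.

\medskip
\noindent\textbf{Question 1.} Assume $\AD^++V=L(\pw(\R))+\neg\AD_\R$. Does $(V_\Theta^{\HOD})^\#$ exist?

\medskip
\noindent With the Main Theorem, a positive answer would make $\AD_\R$ equivalent to $\HOD=L(V_\Theta^{\HOD})$ over $\AD^++V=L(\pw(\R))$. Our use of hulls needs Woodin cardinals of $H$ above every code, so it also leaves the following undecided.

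\medskip
\noindent\textbf{Question 2.} Under the hypothesis of Question 1, does $(V_\Theta^{\HOD},\in)$ have a definable wellorder?

\end{document}
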